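\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\Tr{{\rm Tr}}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\1{{\mathds 1}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\bT{\mathbb{T}}
\def\bZ{\mathbb{Z}}
\def\bH{\mathbb{H}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cV{\mathcal{V}}
\def\sH{\mathsf{H}}
\def\wt{\widetilde}
\def\d{{\rm d}}
\newcommand{\fn}[1]{\|#1\|_{\rm form}}

\title[Large orders for a mean-field Bose gas]{Optimal large-order bounds for the ground state one-body density matrix of a mean-field Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

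\begin{document}

\begin{abstract}
We study $N$ bosons on the unit torus with a stable, possibly singular, mean-field interaction. We expand the one-body density matrix and the energy of the ground state in powers of $1/(N-1)$, with remainder at most $C^{K+1}K!\,(N-1)^{-K}$ after $K$ terms, for all $K$ and $N$. Optimal truncation is therefore exponentially accurate. We then prove that this cannot be improved in general. The coefficients grow factorially for a dense set of interactions, and for a class of interactions of positive type, including $\cos(2\pi x_1)$, neither the density matrix nor the energy is the Borel sum of its expansion.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and $N\ge 2$. The subject of this paper is the ground state of
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^N-\Delta_{x_j}+\lambda_N\sum_{1\le j<k\le N}w(x_j-x_k),\qquad \lambda_N=\frac1{N-1},
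\end{equation}
on $L^2_{\rm sym}((\bT^d)^N)$, where $\bT^d$ is the unit torus. The interaction
$$
w=\sum_{p\in2\pi\bZ^d}\widehat w(p)u_p,\qquad u_p(x)=e^{ip\cdot x},
$$
is a real, even distribution. Adding a constant to $w$ only shifts $H_N$, so we take $\widehat w(0)=0$ throughout. We call $w$ \emph{admissible} if it has the following two properties.
\begin{itemize}
\item[(A1)] It is a limit of trigonometric polynomials in the norm
$$\|w\|_*=\big\|(1-\Delta)^{-1/2}\,w\,(1-\Delta)^{-1/2}\big\|_{L^2\to L^2}.$$
\item[(A2)] There is $\eta\in(0,1)$ such that, for all smooth $u$ with $\|u\|_{L^2}=1$,
$$
\int|\nabla u|^2+\frac12\iint w(x-y)|u(x)|^2|u(y)|^2\,\d x\,\d y\ \ge\ \eta\int|\nabla u|^2 .
$$
\end{itemize}
By Sobolev's inequality, (A1) holds if $w\in L^q$ with $q>\max(1,d/2)$. This allows singularities $|x|^{-s}$ with any $s<2$ in three dimensions. It also holds for the delta interaction in one dimension. Condition (A2) expresses that $u_0$ is the unique and non-degenerate Hartree minimizer, and it is automatic if $\widehat w\ge0$. The admissible interactions form a convex set.

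Under (A1), $H_N$ is defined as a quadratic form on $H^1$ and has compact resolvent. Let $E_N$ be its lowest eigenvalue, $\Psi_N$ a normalized ground state, and
$$\gamma^{(1)}_{\Psi_N}=N\,\Tr_{2,\dots,N}|\Psi_N\rangle\langle\Psi_N|.$$
We write $Q=1-|u_0\rangle\langle u_0|$ and call $\Tr\,Q\gamma^{(1)}_{\Psi_N}$ the depletion.

\subsection{Main results}
For $0\le\widehat w\in\ell^1$, Nam and Napi\'orkowski \cite[Theorem 1]{NN} proved that $\gamma^{(1)}_{\Psi_N}-N|u_0\rangle\langle u_0|$ converges in trace norm to
\begin{equation}\label{eq:Gamma0}
\Gamma_0=\sum_{p\ne0}\frac{\alpha_p^2}{1-\alpha_p^2}\big(|u_p\rangle\langle u_p|-|u_0\rangle\langle u_0|\big),\qquad \alpha_p=\frac{\widehat w(p)}{p^2+\widehat w(p)+e(p)},
\end{equation}
where $e(p)=\sqrt{|p|^4+2p^2\widehat w(p)}$. Our first theorem continues this expansion, with an error bound that is uniform in the order.

\begin{theorem}[Factorial remainder bound]\label{thm:1}
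Let $w$ be admissible. There are $N$-independent trace class operators $\Gamma_k$ and numbers $E^{(k)}$, with $\Gamma_0$ as in \eqref{eq:Gamma0}, and a constant $C$ depending only on $w$, such that for all $N\ge2$ and $K\ge0$,
\begin{multline}\label{eq:main}
\Tr\Big|\gamma^{(1)}_{\Psi_N}-N|u_0\rangle\langle u_0|-\sum_{k<K}\lambda_N^k\Gamma_k\Big|+\Big|E_N-\sum_{k<K}\lambda_N^kE^{(k)}\Big|\\
\le C^{K+1}K!\,\lambda_N^K .
\end{multline}
In particular, for $K=\lfloor (N-1)/(eC)\rfloor$ the left side is $O(e^{-cN})$ with $c>0$.
\end{theorem}

In view of \eqref{eq:main}, one would like to remove the remaining exponential error by Borel summation. We show that this is impossible in general.

Let $\cL$ be the class of functions $F$ that are analytic in some half-plane $\Re\nu>\nu_0>0$ and satisfy $|F(\nu)|\le C|\nu|/\Re\nu$ there. It contains every Borel--Laplace integral
\begin{equation}\label{eq:Borel}
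F(\nu)=(\nu-1)\int_0^\infty e^{-(\nu-1)t}\mathcal B(t)\,\d t,\qquad|\mathcal B(t)|\le Ce^{Ct},
\end{equation}
as well as the analogous integrals with $\nu$ in place of $\nu-1$. From now on $\xi_N$ stands for either the depletion or the energy $E_N$, and $\xi^{(k)}$ for the corresponding coefficient, $\Tr\,Q\Gamma_k$ or $E^{(k)}$. The next two theorems hold for both choices.

\begin{theorem}[Failure of Borel summation]\label{thm:2}
Let $w\ne0$ be a real, even trigonometric polynomial with $\widehat w\ge0$, such that $w(\cdot+\tau)=-w$ for some $\tau\in\bT^d$. Then there is $b>0$ such that no $F\in\cL$ satisfies
$$\xi_N=F(N)+O(e^{-bN})\qquad\text{as }N\to\infty.$$
\end{theorem}

The simplest example is $w(x)=g\cos(2\pi x_1)$, with any $g>0$.

\begin{theorem}[Optimality and divergence]\label{thm:3}
Let $v$ satisfy the assumptions of Theorem \ref{thm:2}.
\begin{itemize}
\item[(i)] For $w=v$ there is $\eps>0$ such that
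$$\sup_{N,K}\ \frac{\big|\xi_N-\sum_{k<K}\lambda_N^k\xi^{(k)}\big|}{\eps^KK!\,\lambda_N^K}=\infty.$$
\item[(ii)] For almost every $g>0$, the coefficients for $w=gv$ satisfy
\begin{equation}\label{eq:div}
0<\limsup_{k\to\infty}\big(|\xi^{(k)}|/k!\big)^{1/k}<\infty .
\end{equation}
\item[(iii)] For any such $g$ and any admissible $w_0$, \eqref{eq:div} holds for $w=(1-t)w_0+tgv$ for almost every $t\in[0,1]$.
\end{itemize}
\end{theorem}

Thus the series diverge factorially for a dense set of admissible interactions, and also for a dense set within the class $0\le\widehat w\in\ell^1$.

We do not know whether the exceptional set in (ii) is empty, or whether Theorem \ref{thm:2} extends to all nonzero $w$ of positive type. Also, Theorem \ref{thm:2} does not say whether the formal series has a Borel sum. It says that such a sum cannot equal $\xi_N$ for all large $N$.

\subsection{Bogoliubov's approximation and its corrections}
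Let $\cF_+$ be the bosonic Fock space over $QL^2(\bT^d)$, with vacuum $|0\rangle$ and annihilation operators $a_p=a(u_p)$. Put
$$\cN_+=\sum_{p\ne0}a_p^*a_p,\qquad \cK=\sum_{p\neq0}p^2a_p^*a_p,\qquad\1^{\le M}=\1(\cN_+\le M).$$
We use the symbols $\cN_+$ and $\cK$ on the $N$-body space too. Bogoliubov's theory \cite{Bog} replaces $H_N$ by
$$
\bH_{\rm Bog}=\cK+\sum_{p\ne0}\widehat w(p)\Big(a_p^*a_p+\frac12a_p^*a_{-p}^*+\frac12a_pa_{-p}\Big).
$$
Expanding (A2) around $u_0$, and applying the operator in (A1) to $u_0$, gives
\begin{equation}\label{eq:what}
p^2+2\widehat w(p)\ge\eta p^2,\qquad\sum_p\frac{|\widehat w(p)|^2}{1+p^2}\le\|w\|_*^2 .
\end{equation}
Hence $|\alpha_p|<1$ and $\sum p^2\alpha_p^2<\infty$. The usual Bogoliubov transformation then maps $\bH_{\rm Bog}$ to $E_{\rm Bog}+\sum e(p)a_p^*a_p$, with $E_{\rm Bog}=-\frac12\sum\widehat w(p)\alpha_p$. The ground state of $\bH_{\rm Bog}$ is unique, has occupation numbers $\alpha_p^2/(1-\alpha_p^2)$, and is not orthogonal to $|0\rangle$.

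This approximation was justified by Seiringer \cite{Sei} and, in greater generality, by Lewin, Nam, Serfaty and Solovej \cite{LNSS}. The work closest to ours is that of Bo{\ss}mann, Petrat and Seiringer \cite{BPS}, who obtained expansions to every fixed order; see \cite[Corollary 1.1]{Bos} for the density matrix. They treat trapped gases and excited states, which we do not, and they assume $\widehat w\ge0$, $w^2\le C(1-\Delta)$ and a condensation estimate. For bounded $w$, their constant at order $K$ is of size $(C(K+1))^{(K+6)^2}$. In \cite[Remark 3.5]{BPS} they say that they do not expect this to be optimal, pointing to the Borel summability proved by Ginibre and Velo \cite{GV} for the dynamics.

Mitrouskas and Pickl \cite{MP} proved exponential decay of the distribution of $\cN_+$ (see also \cite{NR}), and noted its possible relevance to Borel summability. On the torus, Theorems \ref{thm:1} and \ref{thm:3} determine the optimal growth of the constants, and Theorem \ref{thm:2} shows that Borel summation does not recover the ground state in general. Pizzo's convergent expansions \cite{Piz} are not power series with $N$-independent coefficients, so they are compatible with Theorem \ref{thm:3}.

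\subsection{Outline of the proof} The argument has three parts.

\medskip\noindent
{\bf Step 1 (Truncation).} We keep the corrections to $\bH_{\rm Bog}$ only where $\cN_+\le M$. The resulting problem is analytic in $\lambda$ for $|\lambda|\le\eps/M$, and it changes by $O(e^{-\mu M})$ when $M$ increases by one. Summing Cauchy's estimates over $M$ gives Theorem \ref{thm:1}.

\medskip\noindent
{\bf Step 2 (Stochastic representation).} In the setting of Theorem \ref{thm:2}, the expectation of $e^{-tH_N}$ in $u_0^{\otimes N}$ is, up to an explicit factor, the $N$-th moment of a random amplitude in $[-1,1]$. Negative amplitudes contribute an exponentially small term of sign $(-1)^N$. We show that its relative size grows at least linearly in $t$.

\medskip\noindent
{\bf Step 3 (Interpolation).} If $\xi_N$ were very close to a function in $\cL$, certain identities could be interpolated from even to odd particle numbers. Comparing them with the true identities for odd $N$ would exclude the growth found in Step 2. This proves Theorem \ref{thm:2}, and Theorem \ref{thm:3} follows by analyticity in $w$.

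\medskip
Several of the tools are classical. Step 1 uses the excitation map of \cite{LNSS} and the weights of Combes and Thomas \cite{CT}. Step 2 starts from the Hubbard--Stratonovich transformation, which was used for bosons in \cite{CCD,FKSS}. Step 3 uses Davies' heat kernel argument \cite{Dav} and a quantitative form of the idea behind Carlson's theorem. The phase representation of the two-mode model \cite{ADS} suggested looking for a dependence on the parity of $N$.

\subsection*{Organization of the paper} Sections \ref{sec:exc} and \ref{sec:trunc} contain Step 1. Steps 2 and 3 are prepared in Sections \ref{sec:stoch} and \ref{sec:int}. The three theorems are proved in Sections \ref{sec:p1}, \ref{sec:p2} and \ref{sec:p3}.

\section{Excitation Hamiltonian}\label{sec:exc}

Let $U_N$ be the unitary map of \cite[Proposition 4.2]{LNSS} from the $N$-body space onto $\1^{\le N}\cF_+$. It sends $u_0^{\otimes N}$ to $|0\rangle$. For $p,q\ne0$, it preserves $a_p^*a_q$ and turns $a_p^*a_0$ into $a_p^*\sqrt{N-\cN_+}$. With $a_x=\sum_{p\ne0}e^{ip\cdot x}a_p$, define
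\begin{align*}
K_1&=\sum_{p\ne0}\widehat w(p)a_p^*a_p,& K_3&=\iint w(x-y)a_x^*a_y^*a_x\,\d x\,\d y,\\
K_2&=\frac12\sum_{p\ne0}\widehat w(p)a_p^*a_{-p}^*,& K_4&=\frac12\iint w(x-y)a_x^*a_y^*a_xa_y\,\d x\,\d y .
\end{align*}
Put $\sigma_z(n)=\sqrt{1-z^2(n-1)}$. The substitution rules give
$$U_NH_NU_N^*=\1^{\le N}\bH(\lambda_N^{1/2})\1^{\le N}$$
(see \cite[Section 3]{NN}), where
\begin{align}
\bH(z)=\cK&+K_1\sigma_z(\cN_+)^2+zK_3\sigma_z(\cN_+)+z\sigma_z(\cN_+)K_3^*+z^2K_4\nonumber\\
&+K_2\sigma_z(\cN_+)\sigma_z(\cN_++1)+\sigma_z(\cN_+)\sigma_z(\cN_++1)K_2^* .\label{eq:Hz}
\end{align}
Note that $\bH(0)=\bH_{\rm Bog}$.

Let $\cV\subset\cF_+$ be the form domain of $\cK$, with norm $\|(\cK+1)^{1/2}\Phi\|$, and let $\cV'$ be its dual. We write $\fn{\cdot}$ for the operator norm from $\cV$ to $\cV'$.

\begin{lemma}[Form bounds]\label{lem:form}
For every real, even $w$ with $\widehat w(0)=0$ and $\|w\|_*<\infty$,
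\begin{equation}\label{eq:form}
\pm\lambda_N\sum_{j<k}w(x_j-x_k)\le C\|w\|_*(\cK+1).
\end{equation}
Moreover, for $M\ge1$ the form $V_M(z)=\1^{\le M}(\bH(z)-\bH_{\rm Bog})\1^{\le M}$ is analytic in $z$ for $M|z|^2\le1/2$, and
\begin{equation}\label{eq:VM}
\fn{V_M(z)}\le C\|w\|_*|z|\sqrt M .
\end{equation}
\end{lemma}

\begin{proof}
We have
$$|\langle\Phi',K_2\Phi\rangle|\le\sum_{p\neq0}|\widehat w(p)|\,\|a_p\Phi'\|\,\|(\cN_++1)^{1/2}\Phi\|.$$
The second bound in \eqref{eq:what} therefore gives $\fn{K_1}+\fn{K_2}\le C\|w\|_*$.

For $K_3$ and $K_4$ we fix $x$ and apply the definition of $\|w\|_*$ to $\cF_+$-valued functions of $y$. Since $\int\|a_ya_x\Phi\|^2_{H^1_y}\d x\le2\langle\Phi,\cK\cN_+\Phi\rangle$, we get
\begin{align*}
|\langle\Phi',K_3\Phi\rangle|&\le C\|w\|_*\|(\cK\cN_+)^{1/2}\Phi'\|\,\|\cN_+^{1/2}\Phi\|,\\
|\langle\Phi',K_4\Phi\rangle|&\le C\|w\|_*\|(\cK\cN_+)^{1/2}\Phi'\|\,\|(\cK\cN_+)^{1/2}\Phi\|.
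\end{align*}
Thus $\fn{\1^{\le M}K_3}\le C\|w\|_*\sqrt M$ and $\fn{\1^{\le M}K_4}\le C\|w\|_*M$.

For \eqref{eq:form}, take $M=N$ and $z^2=\lambda_N$, so that $0\le\sigma_z(n)\le\sqrt2$ for $0\le n\le N$. For \eqref{eq:VM}, use $|\sigma_z(n)-1|\le M|z|^2$ for $0\le n\le M+1$.
\end{proof}

We extend $U_NH_NU_N^*$ to an operator $\wt\bH_N$ on $\cF_+$ by letting it act as $\cK$ where $\cN_+>N$.

\begin{lemma}[Stability and convergence]\label{lem:conv}
If $w$ is admissible, then $\wt\bH_N\ge c\cK-C$ for all $N$, with $c>0$. Moreover, $\wt\bH_N\to\bH_{\rm Bog}$ in the norm resolvent sense.
\end{lemma}

\begin{proof}
Choose a real, even trigonometric polynomial $v$ of mean zero with $C\|w-v\|_*\le\eta/4$, where $C$ is the constant in \eqref{eq:form}. Test \eqref{eq:form} for $w-v$ against $u^{\otimes N}$, divide by $N$ and let $N\to\infty$. Together with (A2), this shows that the Hartree functional with kinetic operator $(1-\eta/2)(-\Delta)$ and interaction $v$ is at least $\frac\eta4\int|\nabla u|^2$. So its minimum is $0$, its minimizer $u_0$ is unique up to a phase, and its Hessian there is strictly positive.

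We now use the following result: for a bounded interaction on the torus with a unique non-degenerate Hartree minimizer, the ground state energy minus $N$ times the Hartree energy has a finite limit. This is \cite[Theorem 2.2 (ii)]{LNSS}, whose condensation hypothesis is verified in \cite[Section 3]{LNR}. It yields
$$(1-\eta/2)\cK+\lambda_N\sum_{j<k}v(x_j-x_k)\ge-C.$$
Adding \eqref{eq:form} for $w-v$ gives $H_N\ge\frac\eta4\cK-C$.

The maps $\wt\bH_N:\cV\to\cV'$ are uniformly bounded by \eqref{eq:form}. By \eqref{eq:VM} they converge to $\bH_{\rm Bog}$ on vectors with finitely many particles, and hence strongly. For large $C'$ the forms $\wt\bH_N+C'$ are uniformly coercive, so their inverses converge strongly from $\cV'$ to $\cV$. The embedding $\cF_+\subset\cV'$ is compact, and therefore the inverses converge in norm on $\cF_+$.
\end{proof}

In particular, each eigenvalue of $H_N$ converges to the corresponding eigenvalue of $\bH_{\rm Bog}$. For large $N$ the ground state is unique and
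\begin{equation}\label{eq:overlap}
|\langle u_0^{\otimes N},\Psi_N\rangle|^2\ge c>0 .
\end{equation}

\section{Truncation in the number of excitations}\label{sec:trunc}

We collect the energy and the occupation numbers in the vector
$$
\wt f_N=\Big(E_N,\big(\langle\Psi_N,a_p^*a_p\Psi_N\rangle\big)_{p\ne0}\Big)\in\C\times\ell^1 .
$$

\begin{lemma}[Analytic approximants]\label{lem:trunc}
Let $w$ be admissible. There are $\eps,\mu,C,N_0>0$ and analytic functions $f_M:\{|\lambda|\le\eps/M\}\to\C\times\ell^1$, $M\ge1$, such that, with $f_0=0$,
\begin{align}
\|f_M(\lambda)-f_{M-1}(\lambda)\|&\le Ce^{-\mu M}&&\text{if }M|\lambda|\le\eps,\label{eq:diff}\\
\|\wt f_N-f_M(\lambda_N)\|&\le Ce^{-\mu M}&&\text{if }M\lambda_N\le\eps,\ N\ge N_0.\label{eq:true}
\end{align}
Moreover, $f_M(0)=\big(E_{\rm Bog},(\alpha_p^2/(1-\alpha_p^2))_{p\neq0}\big)$ for all $M\ge1$.
\end{lemma}

\begin{proof}
Let $\cC$ be a circle centered at $E_{\rm Bog}$ whose radius is half the spectral gap of $\bH_{\rm Bog}$. By Lemma \ref{lem:conv}, the resolvents $(\zeta-\bH_{\rm Bog})^{-1}$ and $\wt R_N=(\zeta-\wt\bH_N)^{-1}$ are bounded from $\cV'$ to $\cV$, uniformly for $\zeta\in\cC$ and $N\ge N_0$.

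\medskip\noindent
{\bf Exponential decay.} Let $\bH_M(z)=\bH_{\rm Bog}+V_M(z)$ with $M|z|^2\le\eps\le1/2$, and let $W=e^{\mu\min(\cN_+,L)}$. Every term of $\bH_M(z)$ changes $\cN_+$ by at most two. Conjugation by $W$ multiplies such a term by a function of $\cN_+$ of size $1+O(\mu)$. Hence
$$\fn{W\bH_M(z)W^{-1}-\bH_{\rm Bog}}\le C(\mu+\sqrt\eps)$$
uniformly in $L$ and $M$. For small $\mu$ and $\eps$, a Neumann series shows that $R_M=(\zeta-\bH_M(z))^{-1}$ and $WR_MW^{-1}$ are uniformly bounded from $\cV'$ to $\cV$ and analytic in $z$. Letting $L\to\infty$, we obtain
\begin{equation}\label{eq:decay}
\big\|e^{\mu\cN_+}R_M|0\rangle\big\|_\cV\le C .
\end{equation}

The form $\bH_M(z)-\bH_{M-1}(z)$ is uniformly bounded and vanishes on vectors with $\cN_+\le M-3$. The same is true of $\wt\bH_N-\bH_M(\lambda_N^{1/2})$. The resolvent identity and \eqref{eq:decay} then give
\begin{equation}\label{eq:res}
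\big\|(R_M-R_{M-1})|0\rangle\big\|_\cV\le Ce^{-\mu M},\qquad\big\|(\wt R_N-R_M)|0\rangle\big\|_\cV\le Ce^{-\mu M},
\end{equation}
with $M\geq 2$ in the first bound and $z=\lambda_N^{1/2}$ in the second.

\medskip\noindent
{\bf Definition of $f_M$.} Put $\psi_M(z)=\frac1{2\pi i}\oint_\cC R_M|0\rangle\,\d\zeta$ and
\begin{equation}\label{eq:fM}
f_M(z^2)=\frac{\Big(\frac1{2\pi i}\oint_\cC\zeta\langle0|R_M|0\rangle\,\d\zeta,\ \big(\langle\psi_M(\bar z),a_p^*a_p\psi_M(z)\rangle\big)_{p\ne0}\Big)}{\langle0|\psi_M(z)\rangle} .
\end{equation}
The denominator is within $O(\sqrt\eps)$ of its positive value at $z=0$, so it stays away from zero if $\eps$ is small. Conjugation by $(-1)^{\cN_+}$ maps $\bH_M(z)$ to $\bH_M(-z)$. The right side of \eqref{eq:fM} is therefore even in $z$, and thus analytic in $z^2$.

The same formula with $\wt R_N$ in place of $R_M$ gives $\wt f_N$, and at $z=0$ it gives the stated Bogoliubov values. Since $\sum_p|\langle\Phi',a_p^*a_p\Phi\rangle|\le\|\Phi'\|_\cV\|\Phi\|_\cV$, the bounds \eqref{eq:diff} and \eqref{eq:true} follow from \eqref{eq:res}.
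\end{proof}

\section{Stochastic representation}\label{sec:stoch}

In this section and in Sections \ref{sec:int} and \ref{sec:p2}, $w$ is as in Theorem \ref{thm:2}, and $N$ tends to infinity through \emph{odd} integers.

Let $\phi:\bT^d\to\R^J$ have the components $\sqrt{2\widehat w(p)}\cos(p\cdot x)$ and $\sqrt{2\widehat w(p)}\sin(p\cdot x)$, one of each for every pair $\pm p$ in the support of $\widehat w$. Then
$$
w(x-y)=\phi(x)\cdot\phi(y),\qquad\phi(x+\tau)=-\phi(x),\qquad\phi(x+y)=O_y\phi(x)
$$
with orthogonal matrices $O_y$. For $n\ge1$ and $\kappa\in\C$, define
$$
H_{n,\kappa}=\sum_{j=1}^n-\Delta_{x_j}+\frac\kappa2\Big|\sum_{j=1}^n\phi(x_j)\Big|^2,\qquad\Omega_n=u_0^{\otimes n}.
$$
We have $H_{n,\lambda_n}=H_n+\frac12n\lambda_nw(0)$. The lowest eigenvalue of this operator is denoted by $\cE_n$. It is non-negative and converges as $n\to\infty$.

For a smooth path $\theta$ in $\C^J$, let $S_\theta(t,s)$ be the propagator on $L^2(\bT^d)$ of
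$$\partial_tu=\Delta u+i\,\dot\theta(t)\cdot\phi\,u .$$
The substitution $u=e^{i\theta(t)\cdot\phi}v$ leads to $\partial_tv=(\nabla+i\nabla(\theta(t)\cdot\phi))^2v$. The Dyson series of this equation converges in norm, because $\|\nabla e^{t\Delta}\|\le t^{-1/2}$. Thus $S_\theta(t,s)$ extends to an entire function of the continuous path $\theta$, and it depends only on the increments of $\theta$ in $[s,t]$. We define the amplitude
$$A_{s,t}=\langle u_0,S_\theta(t,s)u_0\rangle .$$
For real $\theta$, the propagator is a contraction and commutes with the antiunitary map $\Theta u=\overline{u(\cdot+\tau)}$. Since $\Theta u_0=u_0$, it follows that
$$A_{s,t}\in[-1,1]\qquad\text{for real }\theta .$$

Now take $\theta=\sqrt\kappa B$, where $\kappa>0$ and $B$ is a standard Brownian motion in $\R^J$. By It\^o's formula, $u(t)=S_\theta(t,0)u_0$ solves
\begin{equation}\label{eq:Ito}
\d u=\big(\Delta-\tfrac\kappa2|\phi|^2\big)u\,\d t+i\sqrt\kappa\,u\,\phi\cdot\d B .
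\end{equation}
The same computation for $n$ particles, with $\sum_j\phi(x_j)$ in place of $\phi$, gives $\bE[S_\theta(t,s)^{\otimes n}]=e^{-(t-s)H_{n,\kappa}}$. By independence of increments and bosonic symmetry,
\begin{equation}\label{eq:moment}
\bE\big[A_{0,s+t}^{\,n-1}A_{0,s}A_{s,s+t}\big]=\Big\langle\Omega_n,e^{-tH_{n,\kappa}}\Big(1-\frac{\cN_+}n\Big)e^{-sH_{n,\kappa}}\Omega_n\Big\rangle .
\end{equation}

For the rest of this section $\kappa=\lambda_N$. We write $x_\pm=\max(\pm x,0)$.

\begin{lemma}[Sign changes]\label{lem:sign}
There is $c_1>0$ such that, for $\eps,h>0$ and $s+h\le N$,
\begin{align}
\bP\big(\min_{t\le N}A_{0,t}\le0\big)&\le e^{-c_1N},\label{eq:rare}\\
\bP\big(|A_{0,s}|\ge\eps,\ A_{0,s}A_{0,s+h}\le0\big)&\le2e^{-c_1\eps^2N/h}.\label{eq:slow}
\end{align}
If $s\le t$ and the event $G$ depends only on $B|_{[0,s]}$, then
\begin{equation}\label{eq:Jensen}
\bE\big[\1_G(A_{0,t})_-^N\big]\ge\bE\big[\1_G(A_{0,s}A_{s,t})_-^N\big].
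\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Ito}, $e^{\kappa w(0)t/2}A_{0,t}$ is a real continuous martingale starting at $1$. Since $\phi$ has mean zero, for $t\le N$ its quadratic variation grows at a rate at most
$$CN^{-1}\|Qu(t)\|^2\le CN^{-1}\min\big(1,\|\nabla u(t)\|^2\big).$$
Moreover $\partial_t\|u\|^2=-2\|\nabla u\|^2$, so that $\int_0^\infty\|\nabla u\|^2\d t\le1/2$. The quadratic variation is thus at most $C/N$ on $[0,N]$, and at most $Ch/N$ on $[s,s+h]$. The exponential martingale inequality gives \eqref{eq:rare} and \eqref{eq:slow}.

For \eqref{eq:Jensen}, condition on $B|_{[0,s]}$. The law of the later increments is invariant under $O_y$. Hence, for every $y\in\bT^d$, $A_{0,t}$ has the same conditional law as
$$\langle u_0,S_\theta(t,s)\,u(s,\cdot+y)\rangle.$$
This number is real, because $\Theta$ commutes with translations. Its average over $y$ is $A_{s,t}A_{0,s}$. Now apply Jensen's inequality to the convex function $x\mapsto x_-^N$.
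\end{proof}

We measure the contributions of the two signs by
$$X(t)=e^{t\cE_N}\bE\big[(A_{0,t})_+^N\big],\qquad Y(t)=e^{t\cE_N}\bE\big[(A_{0,t})_-^N\big].$$

\begin{lemma}[Linear growth]\label{lem:growth}
There are $c,C_0>0$, depending only on $w$, with the following property. Let $m\in\N$ be fixed and $1\le T=o(N)$. Then for large $N$ and $0\le s\le t\le mT$,
\begin{equation}\label{eq:XY}
c\le X(t)\le2,\qquad Y(t)\ge cY(s),\qquad Y(mT)\ge e^{-C_0N},
\end{equation}
and
\begin{equation}\label{eq:growth}
Y(mT)\ge c\,m\,Y(T).
\end{equation}
\end{lemma}

\begin{proof}
Since $N$ is odd, \eqref{eq:moment} and \eqref{eq:overlap} give
$$X(t)-Y(t)=\langle\Omega_N,e^{-t(H_N-E_N)}\Omega_N\rangle\in[c,1].$$
Also $Y(t)\le e^{-c_1N+o(N)}$ by \eqref{eq:rare}. This proves the bounds on $X$. From \eqref{eq:Jensen} we get $Y(t)\ge Y(s)X(t-s)\ge cY(s)$.

For the last bound in \eqref{eq:XY} it is now enough to show $Y(1)\ge e^{-CN}$. Pick $p$ in the support of $\widehat w$, and $\theta_*\in\R^J$ with $\theta_*\cdot\phi(x)=\pi\cos(p\cdot x)$. For the path $\theta(t)=\min(t/\delta,1)\theta_*$ we have
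$$
A_{0,1}=\big\langle u_0,e^{\delta\Delta+i\pi\cos(p\cdot x)}u_0\big\rangle\ \longrightarrow\ J_0(\pi)<-\tfrac14\qquad(\delta\to0),
$$
where $J_0$ is the Bessel function. So $\{A_{0,1}<-1/4\}$ is an open set of paths containing a Lipschitz path. By the lower bound in Schilder's theorem, it has probability at least $e^{-C/\lambda_N}$ for large $N$, as required.

For \eqref{eq:growth}, let $G_j$ be the event that $A_{0,iT}>0$ for $i=0,\dots,j$. The events $G_j\cap\{A_{0,(j+1)T}<0\}$, $0\le j<m$, are disjoint. On each of them we apply \eqref{eq:Jensen}, first at time $(j+1)T$ and then at time $jT$. This gives
$$
Y(mT)\ge\sum_{j=0}^{m-1}e^{jT\cE_N}\bE\big[\1_{G_j}A_{0,jT}^N\big]\;Y(T)\;X\big((m-j-1)T\big).
$$
By \eqref{eq:rare}, $e^{jT\cE_N}\bE[\1_{G_j}A_{0,jT}^N]\ge X(jT)-o(1)$. This proves \eqref{eq:growth}, after decreasing $c$.
\end{proof}

\section{Interpolation in the particle number}\label{sec:int}

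We fix a mesh $h>0$. All times in this section belong to $h\N_0$.

For a polynomial $P$ and $\kappa>0$, set
$$I_{s,t}(P,\kappa)=\bE\big[P(A_{0,s+t})A_{0,s}A_{s,s+t}\big],\qquad\theta=\sqrt\kappa B .$$
By \eqref{eq:moment}, this extends to an entire function of $\kappa$. We need to control it for complex $\kappa$ by $\|P\|=\sup_{[-1,1]}|P|$ alone.

\begin{lemma}[Complex coupling]\label{lem:complex}
Suppose that $\deg P=O(N)$, that $s+t=o(N)$, and that $N\kappa$ stays in a compact subset of the open right half-plane. Then, uniformly,
$$|I_{s,t}(P,\kappa)|\le e^{o(N)}\|P\| .$$
\end{lemma}

\begin{proof}
Let $D=\deg P+1$ and $f(\theta)=P(A_{0,s+t})A_{0,s}A_{s,s+t}$.

\medskip\noindent
{\bf Complex paths.} Let $\theta=\theta_1+i\theta_2$, where $\theta_1,\theta_2$ are real and smooth and $\theta_2$ vanishes at $0$, $s$ and $s+t$. If $u$ evolves under $S_\theta$, then $v=e^{\theta_2\cdot\phi}u$ satisfies
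$$\tfrac12\partial_t\|v\|^2=-\|\nabla v\|^2+\|v\nabla(\theta_2\cdot\phi)\|^2\le C_1|\theta_2|^2\|v\|^2 .$$
So both $|A_{0,s+t}|$ and $|A_{0,s}A_{s,s+t}|$ are at most $\exp(C_1\|\theta_2\|_2^2)$, where the norm is that of $L^2(0,s+t)$. By approximation, this holds for continuous paths as well.

Bernstein's inequality $|P(x)|\le\|P\|(3\max(1,|x|))^{\deg P}$, $x\in\C$, now yields
$$|f(\theta_1+\zeta\theta_2)|\le\|P\|\,3^D\exp\big(C_1D(\Im\zeta)^2\|\theta_2\|_2^2\big),\qquad\zeta\in\C .$$
For real $\zeta$ the left side is at most $\|P\|$. For any $y\ge1$, the three lines theorem on the strip $0\le\Im\zeta\le y$ gives
\begin{equation}\label{eq:3lines}
|f(\theta_1+i\theta_2)|\le\|P\|\,3^{D/y}\exp\big(C_1Dy\|\theta_2\|_2^2\big).
\end{equation}

\medskip\noindent
{\bf Continuation in $\kappa$.} Choose $\delta>0$ with $h/\delta\in\N$. Split $B$ into its piecewise linear interpolation on the grid $\delta\N_0$ and an independent remainder $\beta$. On $[0,s+t]$, $\beta$ consists of $k=J(s+t)/\delta$ independent scalar Brownian bridges. Let $\theta_x$ be the piecewise linear path with increments $x\in\R^k$. For $\kappa>0$,
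\begin{equation}\label{eq:twoscale}
I_{s,t}(P,\kappa)=\int_{\R^k}\frac{e^{-|x|^2/(2\kappa\delta)}}{(2\pi\kappa\delta)^{k/2}}\;\bE\big[f(\theta_x+\sqrt\kappa\beta)\big]\,\d x .
\end{equation}
The Fourier expansion of the bridges gives
$$\bE\exp\big(\delta^{-2}\|\beta\|_2^2\big)=\prod_{j\ge1}\Big(1-\frac2{\pi^2j^2}\Big)^{-k/2}\le2^{k/2}.$$
By \eqref{eq:3lines}, the right side of \eqref{eq:twoscale} is therefore analytic in the half-disc $\{\Re\kappa>0,\ C_1Dy|\kappa|\delta^2<1\}$. The identity persists there, and taking absolute values gives
$$|I_{s,t}(P,\kappa)|\le\|P\|\,3^{D/y}\Big(\frac{2|\kappa|}{\Re\kappa}\Big)^{k/2}.$$

Since $D|\kappa|$ is bounded, for each fixed $y$ we may choose $\delta$ independent of $N$. Then $k=o(N)$, and the bound becomes $\|P\|e^{CN/y+o(N)}$ with $C$ independent of $y$. As $y$ is arbitrary, the lemma follows.
\end{proof}

For $n\ge N$ we put $\sH_n=H_{n,\lambda_n}-\cE_N$ and
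\begin{align*}
Z_n(s,t)&=\big\langle\Omega_n,e^{-t\sH_n}(1-\cN_+/n)e^{-s\sH_n}\Omega_n\big\rangle,\\
Y(s,t)&=-e^{(s+t)\cE_N}\bE\big[(A_{0,s+t})_-^{N-1}A_{0,s}A_{s,s+t}\big]\qquad(\kappa=\lambda_N).
\end{align*}
Thus $Z_n(0,t)=\langle\Omega_n,e^{-t\sH_n}\Omega_n\rangle$ and $Y(0,t)=Y(t)$. The next lemma says that linear relations among the $Z_n$, if analytic in $n$, are inherited by $Y$.

\begin{lemma}[Transfer of linear relations]\label{lem:transfer}
For every $a>0$ there are $b>0$ and $L>1$ with the following property. Let $c_{s,t}(\nu)$ be analytic functions on a fixed right half-plane, which may depend on $N$ and are indexed by times with $s+t=o(N)$. Assume that $\sum_{s,t}|c_{s,t}(\nu)|\le e^{o(N)}$ whenever $\nu/N$ stays in a compact subset of the open right half-plane. If
\begin{equation}\label{eq:hyp}
\Big|\sum_{s,t}c_{s,t}(n)Z_n(s,t)\Big|\le e^{-bN+o(N)}\quad\text{for all integers }n\in[N,LN],
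\end{equation}
then $\big|\sum_{s,t}c_{s,t}(N)Y(s,t)\big|\le e^{-aN}$ for large odd $N$.
\end{lemma}

\begin{proof}
Take $L=2e^{a+2}-1$, and $r<1$ with $r>\frac{L-1}{L+1}$ and $r^{-L}\le e$. The set
$$\cD=\{\nu:|\nu-N|\le r|\nu+N|\}$$
is $N$ times a fixed compact disc in the open right half-plane, and it contains $[N,LN]$. Write $\varrho N$ for its diameter, and put $b=a+1+\varrho$.

\medskip\noindent
{\bf An interpolating function.} For a large fixed integer $k_0\ge L$, define
$$P_\nu(x)=x\sum_{k=0}^{k_0N}\binom{\nu/2-1}k(x^2-1)^k .$$
For even $n\le LN$ we have $P_n(x)=x^{n-1}$. For $\nu\in\cD$, the full binomial series equals $x|x|^{\nu-2}$ on $[-1,1]$. To bound its tail, note that
$$\Big|\binom{\nu/2-1}k\Big|=\prod_{j=1}^k\Big|1-\frac\nu{2j}\Big| .$$
On $\cD$ we have $\Re\nu\ge cN$ and $|\nu|\le CN$. So for a large constant $C'$, each factor with $j>C'N$ is at most $e^{-c'N/j}$, and the product of the other factors is at most $e^{C''N}$. For $k\ge C'N$ the coefficient is thus at most $e^{O(N)}(N/k)^{c'N}$. If $k_0$ is large enough,
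\begin{equation}\label{eq:Pnu}
\big|P_\nu(x)-x|x|^{\nu-2}\big|\le e^{-(a+1)N},\qquad x\in[-1,1],\ \nu\in\cD .
\end{equation}
In particular $\|P_\nu\|\le2$. By Lemma \ref{lem:complex}, the analytic function
$$G(\nu)=\sum_{s,t}c_{s,t}(\nu)\,e^{(s+t)\cE_N}I_{s,t}\Big(P_\nu,\frac1{\nu-1}\Big)$$
is bounded by $e^{o(N)}$ on $\cD$. At the even integers $n\in(N,LN]$, which we call nodes, it equals the sum in \eqref{eq:hyp}.

\medskip\noindent
{\bf The value at $N$.} Let $G_0$ be the Lagrange polynomial of $G$ at the nodes. There are $k\le LN$ nodes, with spacing $2$, so on $\cD$
$$
|G_0|\le e^{-bN+o(N)}\sum_{j=1}^k\frac{(\varrho N/2)^{k-1}}{(j-1)!\,(k-j)!}\le e^{-bN+\varrho N+o(N)}=e^{-(a+1)N+o(N)}.
$$
Map $\cD$ onto the unit disc by $\nu\mapsto\frac{\nu-N}{r(\nu+N)}$, and divide $G-G_0$ by the Blaschke product of the nodes. The maximum principle gives
$$
|G(N)-G_0(N)|\le e^{o(N)}\prod_{\text{nodes}}\frac{n-N}{r(n+N)}\le\exp\Big(o(N)+N-\sum_{\text{nodes}}\frac{2N}{n+N}\Big).
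$$
The last sum is $N\log\frac{L+1}2+O(1)=(a+2)N+O(1)$. Hence $|G(N)|\le e^{-(a+1)N+o(N)}$.

On the other hand, $x|x|^{N-2}=x^{N-1}-2x_-^{N-1}$ because $N$ is odd. By \eqref{eq:Pnu},
$$G(N)=\sum_{s,t}c_{s,t}(N)\big(Z_N(s,t)+2Y(s,t)\big)+O\big(e^{-(a+1)N+o(N)}\big).$$
We conclude by using \eqref{eq:hyp} with $n=N$.
\end{proof}

To apply this lemma we must suppress the excited states by a factor $e^{-bN}$, using only times $o(N)$. The semigroup alone is too slow for this, but suitable linear combinations work.

\begin{lemma}[Removing excited states]\label{lem:filter}
There is $T\in h\N$ with $1\le T=o(N)$ such that, for large $N$ and each $t\in h\N$ with $t\ge T$, there is a function
$$\pi_t(x)=e^{-tx}-\sum_{s\in h\N_0,\ s<T}r_{t,s}e^{-sx},\qquad\sum_s|r_{t,s}|\le N^{-2},$$
with the following property. For every $b>0$ and $N$ large, $|\pi_t|\le e^{-bN}$ at all excited eigenvalues of $\sH_n$, uniformly in $n\ge N$ and $t\ge T$.
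\end{lemma}

\begin{proof}
By Lemma \ref{lem:conv}, as $n\ge N\to\infty$ the ordered eigenvalues of $e^{-h\sH_n}$ converge to positive numbers $1=\omega_0>\omega_1\ge\omega_2\ge\dots$, and $\omega_j\to0$. Put
$$q_\ell(x)=x^\ell\prod_{j=1}^\ell(x-\omega_j).$$
For fixed $\ell$ and large $N$, we have $|q_\ell|\le(2\omega_\ell)^\ell$ at all eigenvalues of $e^{-h\sH_n}$ except the largest. Indeed, the next $\ell$ eigenvalues approach zeros of $q_\ell$, and the others lie in $[0,\min(1,2\omega_\ell)]$. This remains true if $\ell=\ell_N\le\sqrt N$ tends to infinity slowly enough.

Let $\Lambda=\min(\sqrt N,|\log2\omega_\ell|^{1/2})$, which tends to infinity, and let $q=q_\ell^k$ with $k=\lceil N/(\ell\Lambda)\rceil$. The degree $R$ of $q$ satisfies $\sqrt N\le R=o(N)$, and $|q|\le e^{-\Lambda N}$ at the eigenvalues in question.

Fix $\rho\in(\omega_1,1)$. The remainder of $x^j$ on division by $q$ is
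$$r_j(x)=\frac1{2\pi i}\oint_{|\zeta|=\rho}\zeta^j\,\frac{q(\zeta)-q(x)}{q(\zeta)(\zeta-x)}\,\d\zeta .$$
Estimating this for $|x|=1$, we see that the absolute values of its coefficients sum to at most $C^R\rho^j$. For $j\ge C'R$, with a large integer $C'$, this is at most $e^{-R}\le N^{-2}$. The polynomial $(x^j-r_j)/q$ is then bounded by $2(1-\rho)^{-R}=e^{o(N)}$ on the unit circle, and hence in the unit disc. So $T=C'Rh$ and $\pi_{jh}(x)=e^{-jhx}-r_j(e^{-hx})$ have the required properties.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:p1}

\begin{proof}
With $f_M$ from Lemma \ref{lem:trunc}, write $f_M-f_{M-1}=\sum_kd_{M,k}\lambda^k$. By \eqref{eq:diff} and Cauchy's estimate, $\|d_{M,k}\|\le Ce^{-\mu M}(M/\eps)^k$. We can therefore define
\begin{equation}\label{eq:ck}
\mathbf c_k=\sum_{M\ge1}d_{M,k},\qquad\|\mathbf c_k\|\le C^{k+1}k! .
\end{equation}

Let $N\ge N_0$, where we enlarge $N_0$ so that $M_N=\lfloor\eps/(2\lambda_N)\rfloor\ge1$. Then
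$$
f_{M_N}(\lambda_N)-\sum_{k<K}\mathbf c_k\lambda_N^k=\sum_{M\le M_N}\sum_{k\ge K}d_{M,k}\lambda_N^k-\sum_{M>M_N}\sum_{k<K}d_{M,k}\lambda_N^k .
$$
Put $x=M\lambda_N/\eps$. In the first sum $x\le1/2$, so $\sum_{k\ge K}x^k\le2x^K$. In the second sum $x>1/2$, so $\sum_{k<K}x^k\le2(2x)^K$. Together with \eqref{eq:true}, this gives
\begin{align}
\Big\|\wt f_N-\sum_{k<K}\mathbf c_k\lambda_N^k\Big\|&\le Ce^{-\mu M_N}+C\sum_{M\ge1}e^{-\mu M}\Big(\frac{2M\lambda_N}\eps\Big)^K\nonumber\\
&\le C^{K+1}K!\,\lambda_N^K.\label{eq:Gevrey}
\end{align}
In the last step we used $y^K\le K!\,e^{y}$ for $y\ge0$.

Since $\Psi_N$ is the unique ground state, it is an eigenvector of the total momentum. Thus $\gamma^{(1)}_{\Psi_N}$ is diagonal in the basis $(u_p)$. Its trace is $N$, and therefore
$$
\gamma^{(1)}_{\Psi_N}=N|u_0\rangle\langle u_0|+\sum_{p\ne0}\langle\Psi_N,a_p^*a_p\Psi_N\rangle\big(|u_p\rangle\langle u_p|-|u_0\rangle\langle u_0|\big).
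$$
Write $\mathbf c_k=(E^{(k)},(n_{k,p})_{p\neq0})$ and set
$$\Gamma_k=\sum_{p\ne0}n_{k,p}\big(|u_p\rangle\langle u_p|-|u_0\rangle\langle u_0|\big).$$
Then \eqref{eq:Gevrey} gives \eqref{eq:main} for $N\ge N_0$, and $\mathbf c_0=f_1(0)$ gives \eqref{eq:Gamma0}. For the finitely many $N<N_0$, \eqref{eq:main} follows from \eqref{eq:ck} and $1/N_0\le\lambda_N\le1$, after enlarging $C$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:p2}

\begin{proof}
Take $c_1$ and $C_0$ from Lemmas \ref{lem:sign} and \ref{lem:growth}, and set
$$a=C_0+1,\qquad\eps=\tfrac12e^{-a},\qquad h=c_1\eps^2/a .$$
Let $b$, $L$ and $T$ be given by Lemmas \ref{lem:transfer} and \ref{lem:filter}. Suppose that $\xi_n=F(n)+O(e^{-bn})$ for some $F\in\cL$. Note that $F(\nu)$ is bounded when $\nu/N$ stays in a compact subset of the open right half-plane. We will show that, for every fixed $m\ge3$ and large odd $N$,
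\begin{equation}\label{eq:goal}
Y(mT)\le CY(T)\qquad\text{with $C$ independent of }m.
\end{equation}
Since $Y(T)>0$, this contradicts \eqref{eq:growth} for large $m$.

\medskip\noindent
{\bf Energy.} Adding $\nu w(0)/(2\nu-2)$ to $F$, we may assume that $\cE_n=F(n)+O(e^{-bn})$. For $N\le n\le LN$ we have
$$
\Big|\Big\langle\Omega_n,\Big(e^{-(m-1)T\sH_n}-e^{-(m-1)T(F(n)-\cE_N)}\Big)\pi_T(\sH_n)\Omega_n\Big\rangle\Big|\le e^{-bN+o(N)}.
$$
Indeed, the first factor is this small on the ground state, the second is this small on the excited states, and both have norm at most $e^{o(N)}$.

The inner product is a linear combination of the $Z_n(0,t)$, $t\le mT$, with coefficients allowed in Lemma \ref{lem:transfer}. That lemma and \eqref{eq:XY} give
$$\big|Y(mT)-(1+o(1))Y(T)\big|\le3N^{-2}\max_{t\le mT}Y(t)+e^{-aN}=o(1)\,Y(mT).$$
This proves \eqref{eq:goal}.

\medskip\noindent
{\bf Depletion.} Now $\langle\Psi_n,\cN_+\Psi_n\rangle=F(n)+O(e^{-bn})$. Let $s,t\in h\N$ with $s,t\ge T$ and $s+t=mT$. By Lemma \ref{lem:filter}, for $N\le n\le LN$,
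$$\big|\big\langle\Omega_n,\pi_t(\sH_n)(\cN_+-F(n))\pi_s(\sH_n)\Omega_n\big\rangle\big|\le e^{-bN+o(N)}.$$
We expand $\pi_s$ and $\pi_t$, and use
$$\big\langle\Omega_n,e^{-t'\sH_n}(\cN_+-F(n))e^{-s'\sH_n}\Omega_n\big\rangle=(n-F(n))Z_n(0,s'+t')-nZ_n(s',t').$$
For $s'+t'\le mT$, H\"older's inequality and \eqref{eq:XY} give
$$|Y(s',t')|\le2Y(s'+t')^{1-1/N}\le CY(mT).$$
Lemma \ref{lem:transfer} applies to any $N$-dependent choice of $s$. It therefore yields, uniformly in $s$,
\begin{equation}\label{eq:depl}
\big|(N-F(N))Y(mT)-NY(s,t)\big|\le CN^{-1}Y(mT)+e^{-aN}=o(1)\,Y(mT).
\end{equation}

Write $A=A_{0,mT}$, with $\kappa=\lambda_N$. Let $\wt\bP$ be the probability measure with density $A_-^N/\bE[A_-^N]$, and put
$$\rho_s=A_{0,s}A_{s,mT}/A.$$
Then $\wt\bE[\rho_s]=Y(s,t)/Y(mT)$. So \eqref{eq:depl} gives $N\wt\bE[1-\rho_s]\le C_2$, with $C_2$ independent of $m$. Also $\wt\bE[(\rho_s)_+^N]\le1$ by \eqref{eq:Jensen}. The random variable
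$$(\rho_s)_+^N-1+N(1-\rho_s)$$
is non-negative by convexity, and its mean is at most $C_2$. By Markov's inequality,
\begin{equation}\label{eq:Markov}
\wt\bP\big(N(1-\rho_s)\ge1+x\big)\le C_2/x,\qquad x>0 .
\end{equation}

Let $G$ be the event that all of the following hold:
\begin{itemize}
\item[(a)] $\rho_s\ge1/2$ for all $s\in h\N\cap[T,(m-1)T]$;
\item[(b)] $\rho_s^N\ge c_2:=e^{-2-8C_2}$ for $s=T$ and $s=(m-1)T$;
\item[(c)] $A\le-2\eps$;
\item[(d)] there is no $s\in h\N\cap[0,mT]$ with $|A_{0,s}|\ge\eps$ and $A_{0,s}A_{0,s+h}\le0$.
\end{itemize}
By \eqref{eq:Markov}, (a) fails with $\wt\bP$-probability $O(mT/N)=o(1)$, and (b) fails with $\wt\bP$-probability at most $1/4$. By \eqref{eq:XY}, the density of $\wt\bP$ is at most $A_-^Ne^{C_0N+o(N)}$. In view of \eqref{eq:slow} and the choice of $\eps$ and $h$, (c) and (d) fail with $\wt\bP$-probability at most $e^{-N+o(N)}$. Thus $\wt\bP(G)\ge1/2$ for large $N$.

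On $G$, (a) and (c) give $A_{0,s}A_{s,mT}\le-\eps$, and hence $|A_{0,s}|\ge\eps$, at all grid points of $[T,(m-1)T]$. By (d), $A_{0,s}$ has the same sign at all of them. We use (b) at $s=T$ if this sign is negative, and at $s=(m-1)T$ if it is positive. This gives
$$
c_2\1_GA_-^N\le(A_{0,T})_-^N(A_{T,mT})_+^N+(A_{0,(m-1)T})_+^N(A_{(m-1)T,mT})_-^N .
$$
Taking expectations and using independence, we obtain
$$\tfrac12c_2Y(mT)\le2Y(T)X((m-1)T)\le4Y(T).$$
This is \eqref{eq:goal}, and Theorem \ref{thm:2} is proved.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:p3}

\begin{proof}
{\bf A truncated Borel sum.} Suppose that $|\xi^{(k)}|\le C(4\ell)^{-k}k!$ for some $\ell\in\N$ and all $k$. Define $F\in\cL$ by \eqref{eq:Borel}, with $\mathcal B(t)=\1(t\le\ell)\sum_k\xi^{(k)}t^k/k!$. We claim that
\begin{equation}\label{eq:truncB}
F(N)=\sum_{k<K}\lambda_N^k\xi^{(k)}+O(e^{-K/2}),\qquad K=\ell(N-1).
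\end{equation}
The terms of $\mathcal B$ with $k\ge K$ contribute $O(4^{-K})$. For $k<K$, extending the integral from $[0,\ell]$ to $[0,\infty)$ produces $\lambda_N^k\xi^{(k)}$, with an error at most
$$2e^{-K/2}(2\lambda_N)^k|\xi^{(k)}|\le2Ce^{-K/2}2^{-k}.$$
This proves \eqref{eq:truncB}.

\medskip\noindent
{\bf Proof of (i).} Take $\ell\ge2b$ and $\eps=1/(4\ell)$, and suppose that the supremum is finite. Letting $N\to\infty$ gives $|\xi^{(k)}|\le C(4\ell)^{-k}k!$. Moreover, the remainder at $K=\ell(N-1)$ is $O(4^{-K})$. By \eqref{eq:truncB}, $\xi_N=F(N)+O(e^{-bN})$, which contradicts Theorem \ref{thm:2}.

\medskip\noindent
{\bf Analytic dependence on $w$.} Let $w_t$, $t\in[0,1]$, be a line segment of admissible interactions. The forms $\bH_M(z)$ and $\wt\bH_N$ are affine in $t$, and their slopes are uniformly bounded by Lemma \ref{lem:form}. So the Neumann series in the proof of Lemma \ref{lem:trunc} converge uniformly for $t$ in a small complex disc around any point of $[0,1]$, as does the Neumann series in $t$ for $\wt R_N$.

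We repeat that proof, evaluating the left vector in \eqref{eq:fM} at $(\bar z,\bar t)$. It follows that $\xi^{(k)}$, and $\xi_N$ for large $N$, extend analytically to a connected complex neighborhood $\mathcal O$ of $[0,1]$, with
$$|\xi^{(k)}(t)|\le C^{k+1}k!,\qquad|\xi_N(t)|\le C .$$
The extensions to overlapping discs agree, since they agree for real $t$.

The functions $\varphi_k=\frac1k\log(|\xi^{(k)}|/k!)$ are subharmonic on $\mathcal O$ and uniformly bounded above. Suppose that \eqref{eq:div} fails on a subset of $[0,1]$ of positive measure. By Egorov's theorem, $\varphi_k\to-\infty$ uniformly on a compact set of positive length. Such a set has positive capacity, so the two-constants theorem gives
\begin{equation}\label{eq:dich}
\varphi_k\to-\infty\quad\text{locally uniformly on }\mathcal O .
\end{equation}
In particular, \eqref{eq:div} then fails at $t=1$. This shows that (ii) implies (iii).

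\medskip\noindent
{\bf Taylor coefficients in the coupling.} Let $w=gv$. We claim that, for large $N$ and every $K$,
\begin{equation}\label{eq:vanish}
\xi_N(g)-\sum_{k<K}\lambda_N^k\xi^{(k)}(g)=O(g^K)\qquad\text{as }g\to0 .
\end{equation}
Expand the resolvents in \eqref{eq:fM} around $(\zeta-\cK)^{-1}$. For $M>2n$, the coefficient of $g^n$ in the numerator or the denominator is a finite sum over $n$-step walks of the value of $\cN_+$, starting and ending at $0$. By \eqref{eq:Hz}, each term depends on $z$ only through a product of one factor per step:
\begin{itemize}
\item $z\sigma_z(j)$ for a step between $j$ and $j+1$;
\item $\sigma_z(j)\sigma_z(j+1)$ for a step between $j$ and $j+2$;
\item $\sigma_z(j)^2$ or $z^2$ for a step that stays at $j$.
\end{itemize}
A closed walk crosses each edge $\{j,j+1\}$ an even number of times. The product is thus a polynomial in $\lambda=z^2$ of degree at most $n$. The denominator equals $1$ at $g=0$. Hence the coefficient of $g^n$ in the quotient $f_M$ is also a polynomial $\mathbf p_n(\lambda)$ of degree at most $n$, independent of $M>2n$.

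By \eqref{eq:ck}, the coefficient of $g^n$ in $\mathbf c_k$ is the coefficient of $\lambda^k$ in $\mathbf p_n$. For $\wt f_N$ we have the same expansion, restricted to walks that stay in $[0,N]$. The other walks carry the factor $\sigma_z(N)^2$, which vanishes at $\lambda=\lambda_N$. So the coefficient of $g^n$ in $\wt f_N$ is $\mathbf p_n(\lambda_N)$. Since $\deg\mathbf p_n<K$ for $n<K$, \eqref{eq:vanish} follows.

\medskip\noindent
{\bf Proof of (ii).} Suppose that \eqref{eq:div} fails for a set of couplings $g$ of positive measure. Apply \eqref{eq:dich} to the segment from $0$ to a large multiple of $v$. We find $g_1>0$ such that, for every $\ell\in\N$,
$$|\xi^{(k)}(g)|\le C_\ell(4\ell)^{-k}k!\qquad\text{for all $k$ and all complex $g$ with }|g|\le2g_1 .$$
For $K=\ell(N-1)$, the left side of \eqref{eq:vanish} is then bounded on this disc, uniformly in $N$. By the Schwarz lemma it is $O(2^{-K})$ at $g=g_1$. With \eqref{eq:truncB}, we obtain $F_\ell\in\cL$ such that
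$$\xi_N(g_1)=F_\ell(N)+O(e^{-\ell N/2}).$$
As $\ell$ is arbitrary, this contradicts Theorem \ref{thm:2} for the interaction $g_1v$.
\end{proof}

\end{document}
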